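\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\suppp}{{\rm supp}^{+}}
\newcommand{\suppm}{{\rm supp}^{-}}
\newcommand{\odotZ}{\overset{....}}
\newcommand{\finbox}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$}

\begin{document}

\title{Discrete Decreasing Minimization on Integrally Convex Sets:\\
Sharp Proximity Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank and Murota proved that every decreasingly minimal (dec-min) integer
point of an integral base-polyhedron arises by rounding the fractional
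dec-min element up or down. We determine what becomes of this proximity
theorem on an arbitrary box-integer polyhedron, that is, for all integrally
convex sets. These include network flows, intersections of two M-convex sets,
and submodular flows.

In $n$ variables, the largest possible $\ell_\infty$-distance between an
integral and the fractional dec-min element is exactly $1-1/n$ for $n\le4$
and $\lfloor (n-1)^2/4\rfloor/(n-1)$ for $n\ge5$. Network flows attain these
values. The exact value for the intersection of two M-convex sets is also
obtained. The proofs rest on a conformal decomposition of the difference of
the two optimal solutions. This decomposition contains the theorem of Frank
and Murota as a special case and shows which polyhedra share the rounding
properties of base-polyhedra.

The same method gives the bound $(1+\sqrt n)/4$ for the square-sum, attained
for every even square $n$, an asymptotically tight bound for weighted
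decreasing minimization, and the best possible bound $n-1$ for arbitrary
separable convex functions.
\end{abstract}

{\bf Keywords}: box-integer polyhedra, decreasing minimization,
discrete convex analysis, integrally convex set, proximity, submodular flow.

\section{Introduction}
\label{SCintro}

Decreasing minimization asks for a member of a given set of vectors whose
components, sorted from the largest to the smallest, form a lexicographically
smallest sequence. For a polyhedron $P$ the problem has a continuous version,
on $P$ itself, and a discrete version, on the set $\odotZ{P}$ of its integer
points. We write $m_\RR$ and $m_\ZZ$ for solutions of the two versions.
Precise definitions are given in Section~\ref{SCdef}.

For base-polyhedra the continuous version goes back to Fujishige
\cite{Fuj80}. Frank and Murota related it to the discrete version as follows.

\begin{theorem}[{\cite[Theorems 6.6 and 6.7]{FMII}; see also \cite{FMRZ}}]
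\label{THfm}
Let $P$ be an integral base-polyhedron. Every dec-min element $m_\ZZ$ of
$\odotZ{P}$ satisfies
$\lfloor m_\RR\rfloor\le m_\ZZ\le\lceil m_\RR\rceil$,
and $m_\RR$ is a convex combination of dec-min elements of $\odotZ{P}$.
\finbox
\end{theorem}

A declared aim of \cite{FMII} was to prepare the study of dec-min elements on
more general structures. The {\em set} of integral dec-min elements has since
been described for network flows \cite{FMflow}, for submodular flows and
intersections of two M-convex sets \cite{FMsbm}, and finally for all
integrally convex sets \cite{MT25}. In each case it lies in some unit box.
These results do not say where that box is in relation to $m_\RR$.
The proof of Theorem~\ref{THfm} uses the principal partition, which is
special to base-polyhedra, and the second assertion of the theorem is known
to fail for the intersection of two of them \cite[Remark 4.1]{FMRZ}.
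For flows, the method of Hochbaum and Shanthikumar \cite{HS90} bounds the
distance by the number of edges. For the other classes we know of no
published bound.

The objective of this paper is to find the best possible proximity theorem
for all of these classes. Put
\[
 \gamma(0)=0,\qquad
 \gamma(k)=\frac{\lfloor k^2/4\rfloor}{k}
 =\max\Bigl\{\frac{ab}{a+b}: a,b\in\ZZ_+,\ a+b=k\Bigr\}\quad(k\ge1).
\]
This function is nondecreasing and $\gamma(k)\le k/4$. Its values for
$k=1,\dots,5$ are $0,\frac12,\frac23,1,\frac65$.

\begin{theorem}[Proximity]\label{THmain}
Let $P\subseteq\RR^S$, $|S|=n$, be a box-integer polyhedron with dec-min
element $m_\RR$. Then $\odotZ{P}$ has a dec-min element, and every dec-min
element $m_\ZZ$ of $\odotZ{P}$ satisfies
\begin{align}
\|m_\ZZ-m_\RR\|_\infty&\le
 \sum_{v\in S}\bigl(m_\RR(v)-\lfloor m_\RR(v)\rfloor\bigr)
              \bigl(\lceil m_\RR(v)\rceil-m_\RR(v)\bigr),\label{bdfrac}\\
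\|m_\ZZ-m_\RR\|_\infty&\le \tfrac12\dim P,\label{bddim}\\
\|m_\ZZ-m_\RR\|_\infty&\le \max\{1-1/n,\ \gamma(n-1)\}.\label{bdn}
\end{align}
Flow polyhedra attain \eqref{bdfrac} and \eqref{bdn} for every $n$,
and \eqref{bddim} for every value of $\dim P$.
\end{theorem}

Thus the worst case over all integrally convex sets already occurs for
network flows. The structural statement behind Theorem~\ref{THmain}
(Theorem~\ref{THstruct}) gives back both assertions of Theorem~\ref{THfm}
when $P$ is a base-polyhedron.

On an M-convex set the dec-min elements are also the minimizers of the
square-sum, and of any symmetric separable strictly convex function
\cite[Theorem 3.2]{FMII}. On an integrally convex set these problems are
different, and so are their proximity bounds. Table~\ref{TBsummary} collects
our results. Each bound holds for all box-integer polyhedra (with constant
component-sum in the second row).

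\begin{table}[h]
\centering
\caption{Distance in $\ell_\infty$ between integral and fractional optima}
\label{TBsummary}
\medskip\small
\begin{tabular}{l|llc}
Problem & Bound & Sharpness & Theorem\\ \hline
Dec-min & $\max\{1-1/n,\gamma(n-1)\}$ & attained for all $n$ & \ref{THmain}\\
Dec-min, M$_2$-convex & $\max\{1-1/n,\gamma(n-2)\}$ & attained for all $n$ & \ref{THm2}\\
Square-sum & $(1+\sqrt n)/4$ & attained for even squares & \ref{THsq}\\
Weight ratio $\le R$ & $nR/(1+\sqrt R)^2$ & tight as $n\to\infty$ & \ref{THwt}\\
Separable convex & $n-1$ & supremum for all $n$ & \ref{THsep}\\ \hline
\end{tabular}
\end{table}

Section~\ref{SCdecomp} proves the decomposition theorem for linear
objectives, and Section~\ref{SCconv} transfers it to decreasing minimization.
Section~\ref{SCprox} contains the proof of Theorem~\ref{THmain}, the extremal
examples, the case of M$_2$-convex sets, and the range of validity of
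Theorem~\ref{THfm}. Other objective functions are treated in
Section~\ref{SCother}. Section~\ref{SCsurvey} surveys related papers and
identifies the ideas that we borrow.

\subsection{Definition and notation}
\label{SCdef}

Our notation mostly follows \cite{FMII}. The ground-set $S$ has $n\ge2$
elements; the case $n=1$ is trivial. We write $\pi x$ for the inner product,
$\widetilde x(Z)=\sum_{v\in Z}x(v)$, and $\chi_Z$ for the characteristic
vector of $Z\subseteq S$. The sets of positive and negative components of $g$
are $\suppp(g)$ and $\suppm(g)$. A {\bf $\pi$-minimizer} of a set is an
element $x$ at which $\pi x$ is smallest.

\subsection*{Decreasing minimality}

Let $x{\downarrow}$ list the components of $x$ in nonincreasing order.
We say that $x$ is {\bf decreasingly smaller} than $y$ if $x{\downarrow}$
lexicographically precedes $y{\downarrow}$. An element of a set is
{\bf dec-min} if no element of the set is decreasingly smaller.
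A polyhedron has at most one dec-min element.

\subsection*{Box-integer polyhedra}

An {\bf integral box} is a set $[\ell,u]=\{x\in\RR^S:\ell\le x\le u\}$ with
$\ell,u\in\ZZ^S$. It is {\bf small} if $0\le u(v)-\ell(v)\le1$ for all $v$.
A nonempty polyhedron $P$ is {\bf box-integer} if, for every integral box
$T$, all vertices of $P\cap T$ are integral. The sets
$\odotZ{P}=P\cap\ZZ^S$ with $P$ box-integer are exactly the
{\bf integrally convex sets} \cite[Section 2.3]{MT23}.

Every integral box-TDI polyhedron is box-integer. This covers integral
base-polyhedra (whose integer points form the {\bf M-convex sets}),
intersections of two of them ({\bf M$_2$-convex sets}), and integral
submodular flow polyhedra \cite{MT23,Sch03}. It also covers
{\bf flow polyhedra}. Here $S$ is the edge-set of a digraph, the net in-flow
at each node is a prescribed integer, and the edges may have integral lower
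and upper bounds.

From now on $P$ is box-integer unless stated otherwise.

\subsection*{Elementary vectors and roundings}

An {\bf elementary vector} of $P$ is the difference of two adjacent vertices
of $P\cap T$ for some small box $T$. It is a nonzero $\{0,\pm1\}$-vector
parallel to the affine hull of $P$. A vector $g$ {\bf conforms} to $d$ if
$g(v)d(v)>0$ whenever $g(v)\neq0$.

A {\bf rounding} of $x\in P$ is an integer vector $u$ with
$\lfloor x\rfloor\le u\le\lceil x\rceil$ that lies on the smallest face of
$P$ containing $x$. We need three simple facts.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(R1)] The vector $x$ is a convex combination of its roundings.
Indeed, write $x$ with positive coefficients as a convex combination of
vertices of $P\cap[\lfloor x\rfloor,\lceil x\rceil]$. These vertices are
integral and lie on every face of $P$ containing $x$.
\item[(R2)] If $x$ is a $\pi$-minimizer of $P$, then so is each rounding of $x$.
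\item[(R3)] If $u$ is a rounding of $x$ and $z\in\ZZ^S$, then $z-u$ conforms
to $z-x$, because $\|u-x\|_\infty<1$.
\end{itemize}

\section{Conformal decomposition}
\label{SCdecomp}

The difference of two flows $x$ and $z$ splits into cycles, each of which is
a feasible direction both from $x$ and, reversed, from $z$. Classical
proximity proofs compare the costs of these two moves. In this section we
show that in a box-integer polyhedron one can obtain the two cost
inequalities without asking for feasibility of the moves.

\subsection{Two integral minimizers}

For $u,z\in\odotZ{P}$, let $P(u,z)$ be the intersection of $P$ with the
smallest box containing $u$ and $z$.

\begin{lemma}\label{LMpath}
Let $u,z\in\odotZ{P}$ and $\pi,\rho\in\RR^S$. Suppose that $u$ is a
$\pi$-minimizer and $z$ is a $\rho$-minimizer of $P(u,z)$. Then $z-u$ is a
sum of elementary vectors $g$, each of which conforms to $z-u$ and satisfies
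$\pi g\ge0\ge\rho g$.
\end{lemma}

\begin{proof}
Let $\sigma\in\{0,\pm1\}^S$ be the sign vector of $z-u$. For $\varepsilon>0$,
the point $z$ is the unique $(\rho-\varepsilon\sigma)$-minimizer of $P(u,z)$.
For small $\varepsilon$, every $g\in\{0,\pm1\}^S$ with
$(\rho-\varepsilon\sigma)g\le0$ has $\rho g\le0$. Hence we may assume that
$z$ is the {\em unique} $\rho$-minimizer of $P(u,z)$. Under this assumption
we use induction on $\|z-u\|_1$. For $z=u$ the empty sum will do.

Let $z\ne u$, and let $Q$ be the intersection of $P$ with the small box
spanned by $u$ and $u+\sigma$. The polytope $Q$ is contained in $P(u,z)$,
agrees with it in a neighborhood of $u$, and has $u$ as a vertex. Put
\[
 G=\{u'-u:\ u' \mbox{ is a vertex of $Q$ adjacent to $u$}\}.
\]
Each $g\in G$ is elementary, conforms to $z-u$, and has $\pi g\ge0$.
The cone generated by $G$ contains $P(u,z)-u$. Since $\rho(z-u)<0$, some
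$g\in G$ has $\rho g<0$. Let $g_1$ attain
\[
 \mu=\min\Bigl\{\frac{\pi g}{-\rho g}:\ g\in G,\ \rho g<0\Bigr\}\ \ge0,
\]
and put $\pi'=\pi+\mu\rho$. Then $\pi'g\ge0$ for all $g\in G$, and
$\pi'g_1=0$. Therefore both $u$ and $u_1=u+g_1$ are $\pi'$-minimizers of
$P(u,z)$.

We have $P(u_1,z)\subseteq P(u,z)$ and $\|z-u_1\|_1<\|z-u\|_1$.
By the induction hypothesis for $(u_1,z,\pi',\rho)$, the vector $z-u_1$ is a
sum of elementary vectors $g$ conforming to $z-u_1$ with
$\pi'g\ge0\ge\rho g$. Each of them conforms to $z-u$ and satisfies
$\pi g=\pi'g-\mu\rho g\ge0$. Adding $g_1$ completes the proof.
\end{proof}

\subsection{A fractional and an integral minimizer}

\begin{theorem}\label{THdecomp}
Let $x$ be a $\pi$-minimizer of $P$, and let $z\in\odotZ{P}$ be a
$\rho$-minimizer of $P$. Denote by $\mathcal G$ the set of elementary vectors
$g$ that conform to $z-x$ and satisfy $\pi g\ge0\ge\rho g$.

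{\rm (1)} For each rounding $u$ of $x$, the vector $z-u$ is a sum of members
of $\mathcal G$, with repetition allowed.

{\rm (2)} There are $g_1,\dots,g_r\in\mathcal G$ with $r\le\dim P$, and
$\lambda_1,\dots,\lambda_r>0$, such that
\begin{equation}\label{decomp}
 z-x=\lambda_1g_1+\dots+\lambda_rg_r .
\end{equation}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma~\ref{LMpath} by (R2) and (R3). By (R1) and (1),
$z-x$ lies in the cone generated by $\mathcal G$. This cone has dimension at
most $\dim P$, so Carath\'eodory's theorem gives (2).
\end{proof}

Whenever \eqref{decomp} is in use we put $\delta(v)=|z(v)-x(v)|$.
There is no cancellation in \eqref{decomp}, and hence
\begin{equation}\label{delta}
 \delta(v)=\sum[\lambda_j: g_j(v)\ne0]\ \le\ \Lambda:=\sum_{j=1}^r\lambda_j
 \qquad(v\in S).
\end{equation}

\section{Convex minimization and decreasing minimality}
\label{SCconv}

To apply Theorem~\ref{THdecomp} we need linear functions that certify the
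optimality of $m_\ZZ$ and $m_\RR$.

\subsection{The discrete case}

A {\bf separable convex function} on $\ZZ^S$ will mean a function
$\Phi(y)=\sum_v\varphi_v(y(v))$, where each $\varphi_v:\ZZ\to\RR$ satisfies
$\varphi_v(k-1)+\varphi_v(k+1)\ge2\varphi_v(k)$ for all $k$.
We recall the following fact.

\begin{proposition}[{\cite[Proposition 3.3]{FMII}}]\label{PRrapid}
Let $N\ge n$. A vector $y\in\ZZ^S$ is decreasingly smaller than
$y'\in\ZZ^S$ if and only if $\sum_vN^{y(v)}<\sum_vN^{y'(v)}$.
\finbox
\end{proposition}

The vector $\rho$ in the next proof is a dual optimum in the Fenchel-type
duality of Murota and Tamura \cite[Theorem 6.2]{MT23}. We include the short
argument for its existence.

\begin{proposition}\label{PRconv}
Let $x$ be a $\pi$-minimizer of $P$, and let $z$ minimize a separable convex
function $\Phi$ on $\odotZ{P}$. Then {\rm (1)} and {\rm (2)} of
Theorem~\ref{THdecomp} hold when $\mathcal G$ is the set of elementary
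vectors $g$ that conform to $z-x$ and satisfy
\begin{equation}\label{twoineq}
 \pi g\ge0,\qquad \Phi(z-g)\ge\Phi(z).
\end{equation}
\end{proposition}

\begin{proof}
Interpolate each $\varphi_v$ linearly between consecutive integers. The
resulting function $\overline\Phi$ is finite and convex on $\RR^S$, and
affine on each small box. By (R1), $\overline\Phi(y)\ge\Phi(z)$ for all
$y\in P$. So $z$ minimizes $\overline\Phi$ on $P$, and there is a subgradient
$\rho$ of $\overline\Phi$ at $z$ such that $z$ is a $\rho$-minimizer of $P$
\cite[Theorem 27.4]{Roc70}. Apply Theorem~\ref{THdecomp}, and note that
$\Phi(z-g)\ge\Phi(z)-\rho g$.
\end{proof}

\subsection{The continuous case}

\begin{lemma}\label{LMpi}
Let $x$ be the dec-min element of an arbitrary polyhedron $P$, and let
$K\ge1$. There is a positive vector $\pi$ such that $x$ is a $\pi$-minimizer
of $P$ and $\pi(t)\ge K\pi(s)$ whenever $x(t)>x(s)$.
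\end{lemma}

\begin{proof}
Let $\alpha_1>\dots>\alpha_q$ be the distinct components of $x$, and put
$C_i=\{v:x(v)\ge\alpha_i\}$ and $C_0=\emptyset$.

We claim that every $y\in P$ with $y\le x$ on $C_i$ agrees with $x$ on $C_i$.
Otherwise, let $h\le i$ be the least index such that $y\neq x$ on $C_h$.
For small $\varepsilon>0$, the point $x+\varepsilon(y-x)$ of $P$ agrees with
$x$ on $C_{h-1}$, is at most $\alpha_h$ elsewhere, and has fewer components
equal to $\alpha_h$ than $x$ has. It is decreasingly smaller than $x$,
a contradiction.

Thus $x$ solves the linear program
$\min\{\widetilde y(C_i): y\in P,\ y\le x\mbox{ on }C_i\}$.
By linear programming duality there is a vector $\eta_i\ge0$, vanishing
outside $C_i$, such that $x$ is a $(\chi_{C_i}+\eta_i)$-minimizer of $P$.
Then $x$ is also a $\pi$-minimizer for
$\pi=\sum_i\varepsilon^i(\chi_{C_i}+\eta_i)$. We have $\pi\ge\varepsilon^i$
on $C_i$ and $\pi=O(\varepsilon^{i+1})$ outside $C_i$, so a small
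$\varepsilon>0$ gives the required vector.
\end{proof}

\subsection{The difference of the two dec-min elements}

Let $x=m_\RR$, and let $z=m_\ZZ$ be any dec-min element of $\odotZ{P}$.
We call $(s,t)$ a {\bf leading pair} of a $\{0,\pm1\}$-vector $g$ if
$g(s)=1$, $g(t)=-1$, and
\begin{equation}\label{leading}
 z(t)<x(t)\le x(s)<z(s)=z(t)+1 .
\end{equation}
So $x(s)$ and $x(t)$ lie strictly between the same two consecutive integers,
and $z$ rounds the larger one up and the smaller one down.

\begin{theorem}\label{THstruct}
For $x=m_\RR$ and $z=m_\ZZ$, statements {\rm (1)} and {\rm (2)} of
Theorem~\ref{THdecomp} hold when $\mathcal G$ is the set of elementary
vectors that conform to $z-x$ and have a leading pair.
\end{theorem}

\begin{proof}
Take $\pi$ from Lemma~\ref{LMpi} with $K=n$, and let
$\Phi(y)=\sum_vn^{y(v)}$. By Proposition~\ref{PRrapid}, $z$ minimizes $\Phi$
on $\odotZ{P}$. By Proposition~\ref{PRconv} it suffices to find a leading
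pair for each elementary vector $g$ that conforms to $z-x$ and satisfies
\eqref{twoineq}.

The second inequality in \eqref{twoineq} reads
\begin{equation}\label{expineq}
 \sum_{v\in\suppm(g)}n^{z(v)}\ \ge\sum_{v\in\suppp(g)}n^{z(v)-1}.
\end{equation}
As $g\ne0$, it follows that $\suppm(g)\ne\emptyset$. Let $t$ maximize $z$ on
$\suppm(g)$.

If $x(v)<x(t)$ for all $v\in\suppp(g)$, then
$\pi g\le\frac{n-1}{n}\pi(t)-\pi(t)<0$, which is false. So there is
$s\in\suppp(g)$ with $x(s)\ge x(t)$. The left-hand side of \eqref{expineq} is
at most $(n-1)n^{z(t)}$, and the right-hand side is at least $n^{z(s)-1}$.
Hence $z(s)\le z(t)+1$. Since $g$ conforms to $z-x$, we obtain
\[
 z(t)<x(t)\le x(s)<z(s)\le z(t)+1 .
\]
As $z$ is integral, this is \eqref{leading}.
\end{proof}

\section{Proximity theorems}
\label{SCprox}

\subsection{Proof of the upper bounds}
\label{SCupper}

Let $x=m_\RR$ and $z=m_\ZZ$. Fix a decomposition \eqref{decomp} given by
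Theorem~\ref{THstruct}, and one leading pair $(s_j,t_j)$ for each $g_j$.
From \eqref{leading} and \eqref{delta} we obtain
\begin{align}
 &\delta(s_j)>0,\quad \delta(t_j)>0,\quad \delta(s_j)+\delta(t_j)\le1
   &&(j=1,\dots,r),\label{pair}\\
 &\textstyle\sum[\lambda_j: v\in\{s_j,t_j\}]\le\delta(v)&&(v\in S).\label{load}
\end{align}
Every $s_j$ belongs to $S^+=\suppp(z-x)$ and every $t_j$ to
$S^-=\suppm(z-x)$. For $J\subseteq\{1,\dots,r\}$ put
\[
 \Lambda(J)=\sum_{j\in J}\lambda_j,\qquad
 W(J)=\bigcup_{j\in J}\{s_j,t_j\},\qquad W=W(\{1,\dots,r\}).
\]

\begin{lemma}\label{LMcount}
$\Lambda(J)\le\gamma(|W(J)|)$ for every $J$.
\end{lemma}

\begin{proof}
We may assume $J\ne\emptyset$. Let $a=|W(J)\cap S^+|$ and $b=|W(J)\cap S^-|$.
By \eqref{load},
\[
 \sum_{j\in J}\frac{\lambda_j}{\delta(s_j)}\le a,\qquad
 \sum_{j\in J}\frac{\lambda_j}{\delta(t_j)}\le b .
\]
By \eqref{pair} and the Cauchy--Schwarz inequality,
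$b^2/\delta(s_j)+a^2/\delta(t_j)\ge(a+b)^2$. Multiplying by $\lambda_j$ and
summing gives $(a+b)^2\Lambda(J)\le b^2a+a^2b$, that is,
$\Lambda(J)\le ab/(a+b)$.
\end{proof}

For $v\in W$, the {\bf partners} of $v$ are the elements that form one of the
chosen leading pairs with $v$.

\begin{lemma}\label{LMpartner}
If $v\in W$ has exactly $k$ partners, then
$\delta(v)\le\bigl(k+\gamma(n-1-k)\bigr)/(k+1)$.
\end{lemma}

\begin{proof}
Let $K$ be the set of partners, and let $J$ be the set of indices $j$ for
which $\{s_j,t_j\}$ avoids $K$. These pairs avoid $v$ as well.
By \eqref{delta}, \eqref{load}, \eqref{pair}, and Lemma~\ref{LMcount},
\begin{equation}\label{partner}
 \delta(v)\le\Lambda\le\widetilde\delta(K)+\Lambda(J)
 \le k(1-\delta(v))+\gamma(n-1-k).
\end{equation}
The claim follows.
\end{proof}

\paragraph{Proof of the inequalities in Theorem~\ref{THmain}:}
By \eqref{pair} and \eqref{load},
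\[
 \Lambda\le\sum_j\lambda_j\bigl[(1-\delta(s_j))+(1-\delta(t_j))\bigr]
 \le\sum_{v\in W}\delta(v)(1-\delta(v)).
\]
For $v\in W$ we have $0<\delta(v)<1$, so $\delta(v)$ and $1-\delta(v)$ are
the distances from $x(v)$ to the two neighboring integers.
This proves \eqref{bdfrac}.

Next, $\lambda_j\le\min\{\delta(s_j),\delta(t_j)\}\le1/2$ and $r\le\dim P$,
which proves \eqref{bddim}.

For \eqref{bdn}, let $v\in S$. If $v\notin W$, then
$\delta(v)\le\Lambda\le\gamma(n-1)$ by Lemma~\ref{LMcount}. If $v\in W$ and
$n\ge5$, then $\delta(v)<1\le\gamma(n-1)$. If $v\in W$ and $n\le4$, we use
Lemma~\ref{LMpartner}. For $k=1,\dots,n-1$ its bound equals $\frac12$ when
$n=2$; $\frac12,\frac23$ when $n=3$; and $\frac34,\frac23,\frac34$ when
$n=4$. All these numbers are at most $1-1/n$.

It remains to see that $m_\ZZ$ exists. For an integer
$L\ge\|m_\RR\|_\infty+n/4$, the box-integer polytope $P_L=P\cap[-L,L]^S$ has
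dec-min element $m_\RR$. By \eqref{bdfrac}, its integral dec-min elements lie
within distance $n/4$ of $m_\RR$. Hence they are the same for all such $L$,
and they are dec-min in $\odotZ{P}$.
\finbox

\subsection{Extremal examples}
\label{SCexamples}

The following three examples complete the proof of Theorem~\ref{THmain}.

\begin{example}\label{EXsimplex}
The simplex $\{x\ge0:\widetilde x(S)=1\}$ is a base-polyhedron, and also the
flow polyhedron of $n$ parallel edges. Here $m_\RR=\chi_S/n$ and $m_\ZZ$ is
any unit vector. The distance is $1-1/n$, and \eqref{bdfrac} holds with
equality.
\finbox
\end{example}

\begin{example}\label{EXflow}
Let $S$ be the disjoint union of $A$, $B$, and $\{e\}$, where $|A|=a\ge1$ and
$|B|=b\ge1$. Define $P$ by
\begin{equation}\label{exsys}
 0\le x\le1\mbox{ on }A\cup B,\qquad
 \widetilde x(A\cup B)=a,\qquad x(e)=-\widetilde x(A).
\end{equation}
This is a flow polyhedron on the nodes $1,2,3$. The edges of $A$ go from $1$
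to $3$, those of $B$ from $1$ to $2$, and $e$ from $2$ to $3$. The net
in-flows are $-a,a,0$.

Since $x(e)\le0$, the largest component is smallest exactly when $x=a/(a+b)$
on $A\cup B$. Thus $m_\RR(e)=-a^2/(a+b)$. Every integer point has $a$ ones
and $b$ zeros on $A\cup B$, so the dec-min one minimizes $x(e)$.
Thus $m_\ZZ(e)=-a$, and
\[
 |m_\ZZ(e)-m_\RR(e)|=\frac{ab}{a+b}.
\]
With $a=\lfloor(n-1)/2\rfloor$ and $b=\lceil(n-1)/2\rceil$ this equals
$\gamma(n-1)$.
\finbox
\end{example}

\begin{example}\label{EXdim}
Let $A=\{a_1,\dots,a_d\}$ and $B=\{b_1,\dots,b_d\}$, and add to \eqref{exsys}
the equations $x(a_i)+x(b_i)=1$ for all $i$. This amounts to splitting node
$1$ into $d$ nodes. The resulting flow polyhedron has dimension $d$, and
still $m_\RR(e)=-d/2$ and $m_\ZZ(e)=-d$.
\finbox
\end{example}

\begin{remark}
Integrality of $P$ alone gives no bound, even for $n=2$. The segment joining
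$(k,0)$ and $(0,k+1)$ has only two integer points. Here $m_\ZZ=(k,0)$,
whereas both components of $m_\RR$ equal $k(k+1)/(2k+1)$.
\finbox
\end{remark}

\begin{remark}
In \cite{FMflow,FMsbm} decreasing minimality is required only on a subset
$F\subseteq S$. The projection of an integrally convex set is integrally
convex \cite{MM19}. Hence Theorem~\ref{THmain} applies to the components in
$F$, with $|F|$ in place of $n$.
\finbox
\end{remark}

\subsection{The intersection of two M-convex sets}

All members of an M$_2$-convex set have the same component-sum. This alone
improves \eqref{bdn} to the exact bound for the class.

\begin{theorem}\label{THm2}
If $\widetilde x(S)$ is constant on the box-integer polyhedron $P$, then
\[
 \|m_\ZZ-m_\RR\|_\infty\le\max\{1-1/n,\ \gamma(n-2)\}.
\]
For every $n$, equality holds for some intersection of two integral
base-polyhedra.
\end{theorem}

\begin{proof}
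For $n\le4$ the bound is \eqref{bdn}, so let $n\ge5$. We keep the notation of
Section~\ref{SCupper}. We now have, in addition,
\begin{equation}\label{balance}
 \widetilde\delta(S^+)=\widetilde\delta(S^-).
\end{equation}
Fix $v$ with $\delta(v)>0$. The argument uses only \eqref{delta},
\eqref{pair}, \eqref{load}, and \eqref{balance}, in which $S^+$ and $S^-$
play symmetric roles. So we may assume $v\in S^+$.

{\em Case 1: $v\notin W$.}
If $|W|\le n-2$, Lemma~\ref{LMcount} gives $\delta(v)\le\gamma(n-2)$.
Otherwise $W=S-\{v\}$. For $t\in S^-$ put $c(t)=\sum[\lambda_j:t_j=t]$.
Since $c(t)\le\delta(t)<1$, we have
\[
 1=\frac{c(t)}{\delta(t)}+\frac{\delta(t)-c(t)}{\delta(t)}
 \ge\frac{c(t)}{\delta(t)}+\delta(t)-c(t).
\]
By \eqref{balance} and \eqref{load},
$\widetilde\delta(S^-)\ge\delta(v)+\Lambda$. Summing over $t\in S^-$
therefore gives $|S^-|\ge\sum_j\lambda_j/\delta(t_j)+\delta(v)$.
Also $|S^+|-1\ge\sum_j\lambda_j/\delta(s_j)$ by \eqref{load}.
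As $1/\delta(s_j)+1/\delta(t_j)\ge4$, we obtain
\[
 n-1\ge4\Lambda+\delta(v)\ge5\delta(v).
\]
For $n=5$ this is the required bound $4/5$. For even $n\ge6$ we have
$(n-1)/5\le(n-2)/4=\gamma(n-2)$. For odd $n\ge7$ we have
$(n-1)/5\le(n-1)(n-3)/(4(n-2))=\gamma(n-2)$.

{\em Case 2: $v\in W$.}
Then $\delta(v)<1$, which suffices for $n\ge6$. Let $n=5$ and suppose
$\delta(v)>4/5$. By Lemma~\ref{LMpartner}, $v$ has $k\in\{1,2\}$ partners.
Take $K$ and $J$ as in the proof of that lemma, and put
\[
 U=S-K-\{v\},\quad p=\widetilde\delta(U\cap S^+),\quad
 q=\widetilde\delta(U\cap S^-),\quad \kappa=\delta(v)-\widetilde\delta(K).
\]
Then $\kappa>(4-k)/5$ by \eqref{pair}. Moreover, $p\ge\Lambda(J)\ge\kappa$ by
\eqref{load} and \eqref{partner}, and $q=p+\kappa$ by \eqref{balance}.

If $k=2$, then $|U|=2$ and $J\ne\emptyset$, so $U$ is a leading pair. This
gives $1\ge p+q\ge3\kappa>6/5$, a contradiction.

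If $k=1$, then $|U|=3$ and $\Lambda(J)>3/5>\gamma(2)$, so $W(J)=U$ by
Lemma~\ref{LMcount}. Since $q>6/5$, two elements of $U$ lie in $S^-$. Both
are partners of the third, whose $\delta$-value is $p>3/5$. Hence
$q\le2(1-p)<4/5$, again a contradiction.

{\em Sharpness.} The value $1-1/n$ is attained in Example~\ref{EXsimplex}.
For $\gamma(n-2)$, add a new element $e'$ to Example~\ref{EXflow}, and
consider the integral base-polyhedra
\begin{align*}
 B_1&=\{x:\ 0\le x\le1\mbox{ on }A\cup B,\ \ \widetilde x(A\cup B)=a,\ \
        x(e)+x(e')=-2a\},\\
 B_2&=\{x:\ \widetilde x(A)+x(e)=0,\ \ \widetilde x(B)+x(e')=-a\}.
\end{align*}
Their intersection is given by \eqref{exsys} and $x(e')=-2a-x(e)$. On it
$x(e')\le-a\le x(e)$, so the components $m_\RR(e)$ and $m_\ZZ(e)$ are as
before. The distance is at least $ab/(a+b)$, and now $a+b=n-2$.
\end{proof}

\subsection{Comparison with base-polyhedra}

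We now derive Theorem~\ref{THfm} and determine how far it extends.
A {\bf piece} of $P$ is a polytope obtained by intersecting $P$ with an
integral box, taking a nonempty face, and translating by an integer vector.
A piece is box-integer, and its elementary vectors are elementary vectors of
$P$. Indeed, up to translation, its intersection with a small box is a face
of the intersection of $P$ with a small box.

\begin{theorem}\label{THchar}
For a box-integer polyhedron $P$ the following conditions are equivalent.

{\rm (a)} Each elementary vector of $P$ with both a positive and a negative
component has the form $\chi_s-\chi_t$.

{\rm (b)} Both conclusions of Theorem~\ref{THfm} hold for every piece of $P$.

{\rm (c)} For every piece of $P$, the fractional dec-min element is a convex
combination of the integral dec-min elements.

\noindent
If {\rm (a)} holds and $m_\RR$ exists, then both conclusions also hold for
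$P$ itself, and every rounding of $m_\RR$ is dec-min in $\odotZ{P}$.
\end{theorem}

\begin{proof}
Assume (a), and let $x=m_\RR$ and $z=m_\ZZ$. In Theorem~\ref{THstruct}, every
member of $\mathcal G$ equals $\chi_s-\chi_t$ for its leading pair $(s,t)$.
So every element with $\delta(v)>0$ belongs to a leading pair. Hence
$\delta(v)<1$ for all $v$, that is, $\lfloor x\rfloor\le z\le\lceil x\rceil$.

For a rounding $u$ of $x$, the vector $z-u$ is a sum of such vectors
$\chi_s-\chi_t$ without cancellation. The pairs are disjoint, because
$\|z-u\|_\infty\le1$. Since $z(s)=z(t)+1$, the vector $u$ arises from $z$ by
interchanging the two values in each pair. Thus $u$ is dec-min, and (R1)
gives the second conclusion. Pieces inherit (a), so (b) follows.
Trivially (b) implies (c).

Suppose that (a) fails. Then a segment with endpoints $u$ and $u+g$ is a
piece of $P$, where $g(s)=1$, $g(t)=-1$, and $g$ has a third nonzero
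component. Translate it so that $u(s)=0$, $u(t)=1$, and the other components
of $u$ are $-3,-6,-9,\dots$. The fractional dec-min element is the midpoint.
The only integer points are the two endpoints, and their sorted vectors
differ. So only one of them is dec-min, and (c) fails.
\end{proof}

The intersection of a base-polyhedron with a box is a base-polyhedron, and
the edges of a base-polyhedron are parallel to vectors $\chi_s-\chi_t$
\cite{Fuj05}. Hence integral base-polyhedra satisfy (a), and
Theorem~\ref{THfm} follows. In Example~\ref{EXflow} no elementary vector has
more than three nonzero components. Allowing three instead of two thus leads
at once to the worst case.

\section{Other objective functions}
\label{SCother}

In this section Proposition~\ref{PRconv} is applied to three further
problems. In each of them $x$ is a fractional optimum and $z$ an integral
optimum.

\subsection{Square-sum minimization}

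\begin{theorem}\label{THsq}
Let $x$ be the minimum norm point of $P$, and let $z$ minimize
$\sum_vz(v)^2$ on $\odotZ{P}$. Then
\[
 \|z-x\|_2^2\le\tfrac12\|z-x\|_1,\qquad
 \|z-x\|_\infty\le\frac{1+\sqrt n}{4}.
\]
If $n$ is an even square, the second bound is attained by a flow polyhedron.
\end{theorem}

\begin{proof}
The point $x$ is a $\pi$-minimizer of $P$ for $\pi=x$. With the square-sum as
$\Phi$, the inequalities \eqref{twoineq} read $xg_j\ge0$ and
$2zg_j\le\|g_j\|_1$. Hence $(z-x)g_j\le\frac12\|g_j\|_1$. Multiplying by
$\lambda_j$ and summing gives the first bound. It can be rewritten as
$\sum_v(\delta(v)-\frac14)^2\le n/16$, which implies the second.

Let $n=4c^2$ with an integer $c\ge1$. Join two nodes by one edge $e$ and by
$2c+1$ internally disjoint directed paths with $2c-1$ edges each. There are
$n$ edges in total. Send $c$ units from the first node to the second, with no
bounds on the edges. If the paths carry $f_1,\dots,f_{2c+1}$, with sum $f$,
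then the square-sum is
\[
 (2c-1)\sum_if_i^2+(c-f)^2 .
\]
Over the reals it is minimized by $f_i=1/4$ for all $i$. For integers we have
$\sum_if_i^2\ge f$, so the square-sum is at least $c^2+f(f-1)\ge c^2$.
Thus $f_i=0$ for all $i$ is an integral optimum. The two optima differ on $e$
by $(2c+1)/4=(1+\sqrt n)/4$.
\end{proof}

For other $n\ge4$, adding components fixed at zero shows that the bound is
within $1/2$ of the true maximum. We have not determined that maximum
exactly.

\subsection{Weighted decreasing minimization}

Let $w$ be a positive integer vector. Following \cite{FMRZ}, an element $y$
of a set is {\bf $w$-dec-min} if the vector $(w(v)y(v):v\in S)$ is
decreasingly minimal among the weighted vectors of the set.

\begin{theorem}\label{THwt}
Suppose that $w(t)\le Rw(s)$ for all $s,t\in S$. If $x$ is $w$-dec-min in $P$
and $z$ is $w$-dec-min in $\odotZ{P}$, then
\[
 \|z-x\|_\infty\le\frac{R}{(1+\sqrt R)^2}\,n .
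\]
For each positive integer $R$ the coefficient of $n$ is best possible, even
for flow polyhedra.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{LMpi}, with $K=n\|w\|_\infty$, to the polyhedron of weighted
vectors, and multiply the resulting vector componentwise by $w$. We obtain
$\pi>0$ such that $x$ is a $\pi$-minimizer of $P$ and $\pi(t)\ge n\pi(s)$
whenever $w(t)x(t)>w(s)x(s)$. By Proposition~\ref{PRrapid}, $z$ minimizes
$\Phi(y)=\sum_vN^{w(v)y(v)}$ with $N=2n$. Take the decomposition from
Proposition~\ref{PRconv}.

For $g=g_j$, the inequality $\Phi(z-g)\ge\Phi(z)$ forces
$\suppm(g)\ne\emptyset$ and implies
\[
 \sum_{v\in\suppm(g)}N^{w(v)(z(v)+1)}\ >\
 \frac12\sum_{v\in\suppp(g)}N^{w(v)z(v)} .
\]
Let $t=t_j$ maximize $w(v)(z(v)+1)$ on $\suppm(g)$. As in
Theorem~\ref{THstruct}, $\pi g\ge0$ yields an element $s=s_j$ of $\suppp(g)$
with $w(s)x(s)\ge w(t)x(t)$. The displayed inequality gives
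$w(s)z(s)\le w(t)(z(t)+1)$. Hence $w(s)\delta(s)+w(t)\delta(t)\le w(t)$, and
so $\delta(s)/R+\delta(t)\le1$. By \eqref{delta} and the Cauchy--Schwarz
inequality,
\[
 n\ge\sum_j\lambda_j\Bigl(\frac1{\delta(s_j)}+\frac1{\delta(t_j)}\Bigr)
 \ge\Bigl(1+\frac1{\sqrt R}\Bigr)^2\Lambda ,
\]
which proves the bound.

For $R=1$ sharpness is shown by Example~\ref{EXflow}. For $R\ge2$ use the
same digraph, with $w=R$ on $B$ and $w=1$ elsewhere, and with the constraints
\[
 x\ge0\mbox{ on }A\cup B,\qquad \widetilde x(A\cup B)=aR,\qquad
 x(e)=-\widetilde x(A).
\]
The fractional optimum has the weighted value $aR^2/(aR+b)$ throughout
$A\cup B$. Let $z$ be the integer point equal to $R$ on $A$ and to $0$ on
$B$. Consider any other integer point with weighted values at most $R$. It
has $k\ge1$ ones on $B$, and at least $a-k$ components equal to $R$ on $A$.
If it has exactly $a-k$ of them, then it also has a component $R-1>0$.
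So its weighted vector is decreasingly larger than that of $z$, and $z$ is
$w$-dec-min. The two optima differ on $e$ by $abR/(aR+b)$. Now let
$a,b\to\infty$ with $b/a\to\sqrt R$.
\end{proof}

\subsection{Separable convex functions}

\begin{theorem}\label{THsep}
Let $\Phi(y)=\sum_v\varphi_v(y(v))$ with convex functions
$\varphi_v:\RR\to\RR$. For each minimizer $x$ of $\Phi$ on $P$ there is a
minimizer $z$ on $\odotZ{P}$ with $\|z-x\|_\infty\le n-1$, and for each such
$z$ there is such an $x$. If all $\varphi_v$ are strictly convex, then
$\|z-x\|_\infty<n-1$ for every pair of minimizers. The constant $n-1$ cannot
be lowered, even for flow polyhedra.
\end{theorem}

\begin{proof}
Suppose first that all $\varphi_v$ are strictly convex. There is a
subgradient $\pi$ of $\Phi$ at $x$ such that $x$ is a $\pi$-minimizer of $P$.
Take the decomposition from Proposition~\ref{PRconv}. If $g_j(v)\ne0$ and
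$\delta(v)\ge1$, then $z(v)-g_j(v)$ lies between $x(v)$ and $z(v)$, and
strict convexity gives
\[
 \varphi_v(z(v))-\varphi_v(z(v)-g_j(v))>\pi(v)g_j(v).
\]
If this held on the whole support of $g_j$, then
$\Phi(z)-\Phi(z-g_j)>\pi g_j\ge0$, contrary to \eqref{twoineq}. So the
support of each $g_j$ meets $U=\{v:\delta(v)<1\}$, and
$\Lambda\le\widetilde\delta(U)$ by \eqref{delta}. For $v\in U$ we have
$\delta(v)<1\le n-1$. For $v\notin U$ we have
$\delta(v)\le\widetilde\delta(U)<n-1$.

In the general case, given $x$, apply this to
$\Phi(y)+\varepsilon\|y-x\|_2^2$. This function is coercive and has $x$ as
its minimizer on $P$. Its integral minimizers lie within distance $n-1$ of
$x$, and any limit point of them as $\varepsilon\to0$ minimizes $\Phi$ on
$\odotZ{P}$. Given $z$, argue in the same way with
$\Phi(y)+\varepsilon\|y-z\|_2^2$.

For sharpness take circulations on $n-1$ parallel edges with bounds $[0,1]$
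and one return edge of cost zero. Give each parallel edge the cost
$\varphi(\xi)=\max\{\theta-\xi,\ (\xi-\theta)/(1-\theta)\}$, where
$0<\theta<1$. On these edges the unique fractional optimum is $\theta$ and
the unique integral optimum is $0$. The two differ by $(n-1)\theta$ on the
return edge.
\end{proof}

\section{Survey of related papers}
\label{SCsurvey}

\subsubsection*{Cook--Gerards--Schrijver--Tardos (1986) \cite{CGST86},
Hochbaum--Shanthikumar (1990) \cite{HS90}}

The idea of proving proximity by a conformal decomposition is due to
\cite{CGST86} for linear objectives. It was carried over to separable
quadratic objectives by Granot and Skorin-Kapov \cite{GS90}, and to separable
convex ones in \cite{HS90}. The bound is $n\Delta$, where $\Delta$ bounds the
subdeterminants of the constraint matrix. For totally unimodular systems
Theorem~\ref{THsep} is therefore essentially known. What is new is that the
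same bound holds for all box-integer polyhedra, whose descriptions may have
large subdeterminants.

\subsubsection*{Gass--Saaty (1955) \cite{GS55}, Naddef (1989) \cite{Nad89}}

The choice of $g_1$ in Lemma~\ref{LMpath} is a step of the parametric
(shadow vertex) simplex method of \cite{GS55}. Shrinking the box after each
step is the device by which Naddef bounded the diameter of $0/1$-polytopes.
Shadow rules on $0/1$-polytopes are studied by Black, De Loera, Kafer, and
Sanit\`a \cite{BDKS21}.

\subsubsection*{Murota--Tamura (2004) \cite{MT04},
Moriguchi--Murota--Tamura--Tardella (2019) \cite{MMTT19}}

These papers prove proximity theorems for M$_2$-convex and integrally convex
functions, with bounds quadratic and superexponential in $n$, respectively.
They compare a minimizer with a local minimizer on a coarser lattice, and the
functions need not be separable. That is a different question, and our
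results do not improve those bounds.

\subsubsection*{Moriguchi--Shioura--Tsuchimura (2011) \cite{MST11}}

This paper proves the bound $n-1$ for the continuous relaxation of M-convex
function minimization. It includes Theorem~\ref{THsep} for a single
base-polyhedron.

\subsubsection*{Kawase--Nishimura--Sumita (2023) \cite{KNS23}}

The first assertion of Theorem~\ref{THfm} is extended there in another
direction, namely to the Minkowski sum of an M-convex set and an integral
base-polyhedron.

\subsubsection*{Murota--Tamura (2025) \cite{MT25}}

The dec-min elements of an integrally convex set are shown to be the integer
points in the intersection of a small box with a face of the convex hull.
Our certificate for $m_\ZZ$, which combines Propositions~\ref{PRrapid} and
\ref{PRconv}, is the one used in the first proof of that theorem.
Theorem~\ref{THmain} adds the location of the dec-min elements relative to
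$m_\RR$.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BDKS21}
Black, A., De Loera, J., Kafer, S., Sanit\`a, L.:
On the simplex method for 0/1 polytopes.
arXiv: 2111.14050 (2021)

\bibitem{CGST86}
Cook, W., Gerards, A.M.H., Schrijver, A., Tardos, \'E.:
Sensitivity theorems in integer linear programming.
Mathematical Programming {\bf 34}, 251--264 (1986)

\bibitem{FMII}
Frank, A., Murota, K.:
Discrete decreasing minimization, Part II: Views from discrete convex analysis.
arXiv: 1808.08477 (2018; version of June 2020)

\bibitem{FMsbm}
Frank, A., Murota, K.:
Fair integral submodular flows.
Discrete Applied Mathematics {\bf 320} (2022); arXiv: 2012.07325

\bibitem{FMflow}
Frank, A., Murota, K.:
Fair integral network flows.
Mathematics of Operations Research {\bf 48} (2023); arXiv: 1907.02673

\bibitem{FMRZ}
Frank, A., Murota, K.:
Decreasing minimization on base-polyhedra: Relation between discrete and
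continuous cases.
Japan Journal of Industrial and Applied Mathematics {\bf 40} (2023);
arXiv: 2202.06561

\bibitem{Fuj80}
Fujishige, S.:
Lexicographically optimal base of a polymatroid with respect to a weight vector.
Mathematics of Operations Research {\bf 5}, 186--196 (1980)

\bibitem{Fuj05}
Fujishige, S.:
Submodular Functions and Optimization, 2nd edn.
Elsevier, Amsterdam (2005)

\bibitem{GS55}
Gass, S., Saaty, T.:
The computational algorithm for the parametric objective function.
Naval Research Logistics Quarterly {\bf 2}, 39--45 (1955)

\bibitem{GS90}
Granot, F., Skorin-Kapov, J.:
Some proximity and sensitivity results in quadratic integer programming.
Mathematical Programming {\bf 47}, 259--268 (1990)

\bibitem{HS90}
Hochbaum, D.S., Shanthikumar, J.G.:
Convex separable optimization is not much harder than linear optimization.
Journal of the ACM {\bf 37}, 843--862 (1990)

\bibitem{KNS23}
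Kawase, Y., Nishimura, K., Sumita, H.:
Fair allocation with binary valuations for mixed divisible and indivisible goods.
arXiv: 2306.05986 (2023)

\bibitem{MM19}
Moriguchi, S., Murota, K.:
Projection and convolution operations for integrally convex functions.
Discrete Applied Mathematics {\bf 255}, 283--298 (2019)

\bibitem{MMTT19}
Moriguchi, S., Murota, K., Tamura, A., Tardella, F.:
Scaling, proximity, and optimization of integrally convex functions.
Mathematical Programming {\bf 175}, 119--154 (2019)

\bibitem{MST11}
Moriguchi, S., Shioura, A., Tsuchimura, N.:
M-convex function minimization by continuous relaxation approach:
Proximity theorem and algorithm.
SIAM Journal on Optimization {\bf 21}, 633--668 (2011)

\bibitem{MT04}
Murota, K., Tamura, A.:
Proximity theorems of discrete convex functions.
Mathematical Programming {\bf 99}, 539--562 (2004)

\bibitem{MT23}
Murota, K., Tamura, A.:
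Recent progress on integrally convex functions.
Japan Journal of Industrial and Applied Mathematics {\bf 40}, 1445--1499 (2023)

\bibitem{MT25}
Murota, K., Tamura, A.:
Two proofs of a structural theorem of decreasing minimization on integrally
convex sets.
arXiv: 2501.06463 (2025)

\bibitem{Nad89}
Naddef, D.:
The Hirsch conjecture is true for (0,1)-polytopes.
Mathematical Programming {\bf 45}, 109--110 (1989)

\bibitem{Roc70}
Rockafellar, R.T.:
Convex Analysis.
Princeton University Press, Princeton (1970)

\bibitem{Sch03}
Schrijver, A.:
Combinatorial Optimization---Polyhedra and Efficiency.
Springer, Heidelberg (2003)

\end{thebibliography}

\end{document}
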